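\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{frontmatter}
\title{A $\PT$-symmetric ladder as an ideal wave diode with no intensity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $\PT$-symmetric ladder with two nonlinear rungs, in which D'Ambroise, Lepri, Malomed and Kevrekidis found asymmetric transmission numerically. We prove that, for any gain and suitable values of the other parameters, this ladder is an ideal diode, provided its core holds a trapped mode. The mode may be arbitrarily weak. Waves from the left drive it to an amplitude at which the core is exactly reflectionless, and waves from the right drain it, which makes the core exactly opaque. For narrow-band packets of any shape, the power that leaks in either direction is bounded independently of the incident power. The forward and backward transmission coefficients can therefore be made arbitrarily close to $1$ and $0$, at arbitrarily low intensity. The result holds for the full nonlinear equations and infinite propagation distance.
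\end{abstract}

\begin{keyword}
Discrete nonlinear Schr\"odinger equation \sep $\PT$ symmetry \sep wave diode \sep Fano resonance
\end{keyword}
\end{frontmatter}

\section{Introduction}

An ideal wave diode transmits a signal completely in one direction and not at all in the other. Nonlinear defects in linear chains give a simple route to this behavior. Asymmetric transmission has been demonstrated for discrete nonlinear Schr\"odinger dimers \cite{LC}, for coupled pairs of such chains \cite{LM}, and for $\PT$-symmetric couplers and oligomers \cite{Ram,DKL}. Nonlinear Fano resonances of $\PT$-symmetric elements were studied in Ref.~\cite{MMK}, and gave a simulated contrast of about 47~dB at a forward transmission of about $-5$~dB in Ref.~\cite{Naz}.

In these schemes the signal must be intense enough to change the scatterer, and rectification is confined to a window of intensities. For a single passive Kerr resonator, a window of ratio $\varrho$ limits the forward transmission to $4\varrho/(1+\varrho)^2$ \cite{SA}. Cascaded resonators avoid this bound, but still have a threshold and a finite window \cite{SSA,Yang}. A recent single-resonator experiment reaches a contrast of 53~dB at a forward transmission of $-4.6$~dB, with a window of about 2~dB at fixed frequency \cite{Mac}. Closest to the present setting, Bai, Malomed and Deng \cite{Bai} rectified packets by scattering them on a pinned breather. That effect also has an energy threshold, and disappears for packets of small amplitude.

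The ladder of Ref.~\cite{DLMK} has one amplifying and one absorbing leg, with a potential and a cubic nonlinearity on two rungs. Its authors constructed plane-wave scattering states and computed a nonzero rectification factor. They found numerically that these states can be unstable, and observed in simulations that packets are transmitted and trapped asymmetrically.

Here we prove that the same ladder can rectify ideally, through a mechanism that has no intensity threshold. Cross-phase modulation by a passing wave gives a trapped mode a gain or a loss, depending on the direction of the wave. The mode in turn shifts a narrow Fano resonance. The effect accumulates, so it is controlled by the total power that has arrived, however low the intensity. The $\PT$ symmetry forces the forward evolution to stop exactly at unit transmission, and the backward evolution ends at an exact transmission zero.

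Several ingredients are known. Localized modes can produce Fano resonances \cite{Fl}, and waves scattered by a nonlinear center can be unstable \cite{MA}. We use the modulation method of Soffer and Weinstein \cite{SW}, which has been applied to Hamiltonian lattices with small radiation in Refs.~\cite{Kop,CT,KPS}. Here the system is not Hamiltonian, and the radiation is not small in norm, so the mode changes by a large factor. To our knowledge, both the rectification mechanism and the theorem are new.

Section~2 sets up the equations. Section~3 constructs the trapped modes and the plane waves scattered by them, and examines their stability. The theorem on wave packets is stated and proved in Section~4. Section~5 summarizes the result and its limitations.

\section{The model}

Let $\chi_n=\delta_{n,1}+\delta_{n,2}$ and $\tau_n=\delta_{n,1}-\delta_{n,2}$. With primes denoting derivatives in the propagation distance $z$, the ladder of Ref.~\cite{DLMK} is
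\begin{equation}\label{ladder}
\begin{aligned}
iu_n'&=-u_{n+1}-u_{n-1}+\kappa v_n+i\gamma u_n+V_0(\chi_n+\varepsilon\tau_n)u_n+\lambda\chi_n|u_n|^2u_n,\\
iv_n'&=-v_{n+1}-v_{n-1}+\kappa u_n-i\gamma v_n+V_0(\chi_n-\varepsilon\tau_n)v_n+\lambda\chi_n|v_n|^2v_n .
\end{aligned}
\end{equation}
We call $n=1,2$ the core, and $n\le0$ and $n\ge3$ the leads. Solutions in $\ell^2$ exist for all $z\geq 0$, because the power grows at most like $e^{2\gamma z}$. We fix arbitrary $\gamma>0$ and $\lambda>0$, choose
\begin{equation}\label{par}
V_0=1,\qquad \mu\equiv\sqrt{\kappa^2-\gamma^2}=5/4,
\end{equation}
and take $\varepsilon>0$ small.

Put $g=\gamma/\kappa=\sin\alpha$ and $c=\varepsilon/\cos\alpha$. The two branches of the leads are separated by
\[
\sqrt\lambda\,u=pe^{i\alpha/2}+me^{-i\alpha/2},\qquad
\sqrt\lambda\,v=pe^{-i\alpha/2}-me^{i\alpha/2}.
\]
For $\psi=(p,m)$, substitution into Eq.~\eqref{ladder} gives
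\begin{equation}\label{eq}
i\psi'=H\psi+F(\psi),
\end{equation}
where
\begin{align*}
(H\psi)_n&=-\psi_{n+1}-\psi_{n-1}+\left[\begin{pmatrix}\mu&0\\0&-\mu\end{pmatrix}+\chi_n+c\tau_n\begin{pmatrix}ig&1\\1&-ig\end{pmatrix}\right]\psi_n,\\
F(\psi)&=\chi\begin{pmatrix}(|p|^2+2|m|^2)p+m^2\bar p+2igp^2\bar m\\(|m|^2+2|p|^2)m+p^2\bar m-2igm^2\bar p\end{pmatrix}.
\end{align*}
We write $\|\psi\|^2=\sum_n(|p_n|^2+|m_n|^2)$. Since
\begin{equation}\label{power}
\lambda(|u|^2+|v|^2)=2\big[|p|^2+|m|^2-2g\im(p\bar m)\big],
\end{equation}
this is proportional to the physical power when $m$ is negligible. Both $H$ and $F$ commute with the antilinear map
\[
\Theta(p,m)_n=(-\bar p_{3-n},\bar m_{3-n}),
\]
which is the $\PT$ transformation up to a sign.

For waves proportional to $e^{-iEz}$, the $p$ band is $[-3/4,13/4]$ and the $m$ band is $[-13/4,3/4]$. We fix the carrier frequency $E$ and wavenumber $K$ by
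\begin{equation}\label{carrier}
E=1+\beta+\frac1{1+\beta}-\mu=\mu-2\cos K,\qquad \beta=\sqrt{1+\varepsilon^2}.
\end{equation}
Thus $E=5/4+O(c^2)$ and $K=\pi/2+O(c^2)$. Only the $p$ branch propagates at this frequency.

\section{Stationary solutions}

For $\im\zeta>0$ let $x(\zeta)$ be the root of $x+1/x=-\zeta$ with $|x|>1$, and extend it continuously to real $\zeta$. Then $|x|\ge1$, $\im x\le0$, and $x(-2\cos k)=e^{-ik}$ for $0\le k\le\pi$. An outgoing or decaying wave of frequency $\zeta$ is divided, at each step away from the core, by $x=x(\zeta-\mu)$ in the $p$ branch and by $y=x(\zeta+\mu)$ in the $m$ branch.

On the core write $p_{1,2}=p_e\pm p_o$ and $m_{1,2}=m_e\pm m_o$. Eliminating the leads turns $H-\zeta$ into the matrix
\begin{equation}\label{M}
\mathcal M(\zeta)=\begin{pmatrix}x&igc&0&c\\igc&x+2&c&0\\0&c&y&-igc\\c&0&-igc&y+2\end{pmatrix},
\end{equation}
acting on $(p_e,p_o,m_e,m_o)$. At $c=0$ it is singular only at $\zeta=15/4$, where $x=-2$, and at $\zeta=5/4$, where $y=-2$. The first point gives the trapped mode. The second lies inside the $p$ band and gives the Fano resonance.

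\subsection{Trapped modes}

We seek solutions $e^{-i\omega z}\phi_\nu$ with $\phi_\nu=\sqrt\nu\,b$, where $\Theta b=b$ and the component $p_o$ of $b$ equals $1$. Invariance under $\Theta$ means that $p_o,m_e$ are real and $p_e,m_o$ are imaginary. Hence
\[
\mathcal M(\omega)b+\nu F(b)=0
\]
consists of four real equations for $p_e,\omega,m_e,m_o$. At $c=0$ it is solved by $b=(0,1,0,0)$ and $x(\omega-\mu)=-2-\nu$. At $c=\nu=0$ the Jacobian is diagonal and nonsingular. The implicit function theorem gives $b$ and $\omega$ as smooth functions of $(c,\nu)$ near the origin, where $\omega=15/4$ and $\partial_\nu\omega=3/4$.

From now on we set
\[
\nu=c^2w/4,\qquad 0\le w\le6 .
\]
In this section, error terms are smooth in $(c,w)$ and uniform in $w$. The components $p_e,m_e$ of $b$ are $O(c)$, and the fourth equation then gives $m_o=O(c^2)$. Expand
\[
F(\phi_\nu+\rho)=F(\phi_\nu)+D_1\rho+D_2\bar\rho+Q(\rho)+F(\rho),
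\]
with $Q$ quadratic. At the two core sites, the mode has $|p|^2=\nu+O(c^4)$ and $m\bar p=O(c^3)$, and the sum of the two values of $m\bar p$ is $O(c^4)$. Therefore
\begin{equation}\label{D}
D_1=2\nu+O(c^3),\qquad (D_1)_{44}=2\nu+O(c^4),\qquad D_2=O(c^2).
\end{equation}

Linearizing about the mode, with $\psi=e^{-i\omega z}(\phi_\nu+\rho)$, gives
\[
\rho'=L\rho\equiv-i[(H-\omega+D_1)\rho+D_2\bar\rho].
\]
This real-linear operator satisfies $\Theta L=-L\Theta$. For outgoing or decaying solutions $\rho=Xe^{-i\Omega z}+\bar Ye^{i\bar\Omega z}$ with $\im\Omega\ge0$, the core values of $(X,Y)$ lie in the kernel of
\begin{equation}\label{N}
\mathcal N(\Omega)=\begin{pmatrix}\mathcal M(\omega+\Omega)+D_1&D_2\\ \bar D_2&\overline{\mathcal M(\omega-\bar\Omega)}+\bar D_1\end{pmatrix}.
\end{equation}

\subsection{Plane waves}

Take $\Omega=E-\omega$, and let $\mathcal V$ be the space of bounded solutions $(X,Y)$. The frequency $2\omega-E\approx25/4$ lies outside both bands, so $Y$ decays in the leads, as does the $m$ component of $X$. Let the incident parts of $X$ be $a_Le^{iK(n-1)}$ on the left and $a_Re^{-iK(n-2)}$ on the right, and put $a_{e,o}=(a_L\pm a_R)/2$. The core equations are
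\[
\mathcal N(\Omega)(X,Y)=-2i\sin K\,(a_e,a_o,0,\dots,0).
\]

By Eq.~\eqref{carrier}, $x=-i+O(c^2)$ and
\[
y+2=1-\beta=-\tfrac12(1-g^2)c^2+O(c^4).
\]
Write $X=(p_e,p_o,m_e,M/c)$ on the core, and divide the fourth equation by $c$. The resulting system is smooth in $(c,w)$. By Eq.~\eqref{D}, it gives $Y=O(c)$ and, up to errors $O(c^2)$,
\begin{equation}\label{four}
\begin{aligned}
-ip_e+igcp_o+M&=-2ia_e,&\quad (2-i)p_o+igcp_e+cm_e&=-2ia_o,\\
-2m_e-igM+cp_o&=0,& p_e-igm_e+\tfrac12(w-1+g^2)M&=0 .
\end{aligned}
\end{equation}
The last two equations and those for $Y$ determine the solution from $(p_o,M)$, so these two numbers are coordinates on $\mathcal V$. In particular, $p_e=\frac12(1-w)M+\frac12igcp_o+O(c^2)$.

We label unit incidence from the left by $\sigma=+$ and from the right by $\sigma=-$, so that $a_e=1/2$ and $a_o=\sigma/2$. Up to $O(c^2)$, the first two equations become
\begin{equation}\label{two}
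\begin{aligned}
{}[2+i(w-1)]M+igc(2-i)p_o&=-2i,\\
(2-i)p_o-\tfrac12igcwM&=-i\sigma .
\end{aligned}
\end{equation}
This system is nonsingular. The transmission and reflection coefficients $T_\sigma(w)$ and $R_\sigma(w)$ are therefore smooth in $(c,w)$. Up to $O(c)$,
\[
T_\sigma=\frac{4w^2}{5(w^2-2w+5)},\qquad R_\sigma=\frac{(5-w)^2}{5(w^2-2w+5)} .
\]
We will also need the quantity $J_\sigma(w)=\re(p_o\bar M)$.

\begin{lemma}\label{plane}
For small $c>0$,
\begin{equation}\label{J}
J_\sigma(w)=\sigma(w_\sigma-w)\left[\frac{2}{5(w^2-2w+5)}+O(c)\right],
\end{equation}
where $w_\sigma=5-10\sigma gc+O(c^2)$. Moreover, the following values are exact:
\begin{equation}\label{exact}
T_+(w_+)=1,\quad R_+(w_+)=0,\qquad T_-(0)=0,\quad R_-(0)=1 .
\end{equation}
\end{lemma}

\begin{proof}
At $c=0$, Eq.~\eqref{two} gives $J_\sigma=2\sigma(5-w)/[5(w^2-2w+5)]$. This has one zero, and the zero is simple, so the factorization \eqref{J} holds for small $c$. Equation~\eqref{two} also gives
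\[
\frac M{p_o}=\sigma\,\frac{(2-i)(2-i\sigma gc)}{2+i(w-1+\sigma gcw)}+O(c^2).
\]
The real part vanishes when $10-2w-4\sigma gcw+O(c^2)=0$. This locates $w_\sigma$.

The symmetry $\rho(z)\mapsto\Theta\rho(-z)$ acts on $\mathcal V$ by $(p_o,M)\mapsto(\bar p_o,-\bar M)$. Hence a solution with $\re(p_o\bar M)=0$ is invariant up to a phase. For left incidence,
\[
p_n=e^{iK(n-1)}+re^{-iK(n-1)}\quad(n\le1),\qquad p_n=p_2e^{iK(n-2)}\quad(n\ge2).
\]
For $n\ge2$ its image under $\Theta$ is $-e^{iK(n-2)}-\bar re^{-iK(n-2)}$. Invariance up to a phase forces $r=0$ and $|p_2|=1$.

At $w=0$ the problem is $HX=EX$. Using $\beta^2+g^2c^2=1+c^2$, one checks that it has the solution
\[
(p_1,p_2)=(-c,0),\qquad (m_1,m_2)=(-\beta+igc,1),
\]
with $p_n=0$ for $n\ge2$ and $p_0=-c(\mu-E+1+\beta)$. Its $p$ component is real in the left lead, so it is totally reflected. Its image under $\Theta$ is totally reflected on the right.
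\end{proof}

\subsection{Stability}

We first exclude unstable eigenvalues, and also real-frequency singularities, including those at the band edges.

\begin{lemma}\label{spec}
For small $c>0$ and $0<w\le6$, zero is an isolated eigenvalue of $L$, with generalized eigenspace spanned by $\partial_\nu\phi_\nu$ and $i\phi_\nu$. If $\im\Omega\ge0$ and $\Omega\ne0$, then $\det\mathcal N(\Omega)\ne0$.
\end{lemma}

\begin{proof}
At $c=\nu=0$, zero is an eigenvalue of $L$ of multiplicity two, at distance $1/2$ from the rest of the spectrum. After a small perturbation, the disc of radius $1/4$ still contains total multiplicity two. This is exhausted by
\[
L(i\phi_\nu)=0,\qquad L\partial_\nu\phi_\nu=-i(\partial_\nu\omega)\phi_\nu .
\]
In that disc all waves decay in the leads, so every zero of $\det\mathcal N$ is an eigenvalue. Hence $\Omega=0$ is the only zero there.

Outside the disc, $\mathcal N$ is a diagonal matrix plus a uniformly $O(c)$ term. Its diagonal entries are bounded away from zero except near $\Omega=\pm5/2$. Near $\Omega=-5/2$ only the fourth entry is small. Eliminating the other seven variables leaves the scalar
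\[
y+2+2\nu+c^2\left(-\frac1x+\frac{g^2}y\right)+O(c^3).
\]
Here $\im y\le0$, $x$ is close to $-i$, and $y$ is close to $-2$. In a fixed small neighborhood of $-5/2$, the imaginary part is therefore at most $-c^2/2+O(c^3)<0$. The neighborhood of $5/2$ follows from the symmetry $\Omega\mapsto-\bar\Omega$.
\end{proof}

Let $\Pi$ be the spectral projection of $L$ at zero, and write
\[
\Pi\rho=\pi_1(\rho)\,\partial_\nu\phi_\nu+\pi_2(\rho)\,i\phi_\nu .
\]
The functionals $\pi_j$ are generalized eigenvectors of the adjoint. In the leads they solve equations with constant coefficients, with $|x|$ close to $2$ and $|y|>4$. Thus they, the modes, and their $\nu$ derivatives decay faster than $e^{-0.6|n|}$.

We will see in Section~4 that radiation changes the mode at the rate $\nu'\approx\nu q(\rho)$, where
\[
q(\rho)=\nu^{-1}\pi_1(-iQ(\rho)).
\]
For any real quadratic form $h$, let $\langle h\rangle$ be the average of $h(e^{i\vartheta}X+e^{-i\vartheta}\bar Y)$ over $\vartheta$. It is a Hermitian form in $(X,Y)$.

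\begin{lemma}\label{drift}
On $\mathcal V$ we have $\langle q\rangle=c^{-1}[6g+O(c)]\re(p_o\bar M)$.
\end{lemma}

\begin{proof}
Since $\Theta$ commutes with $\Pi$ and $Q$, and fixes $\partial_\nu\phi_\nu$, we have $\pi_1\circ\Theta=\pi_1$ and $q\circ\Theta=-q$. So $\langle q\rangle$ is odd under $(p_o,M)\mapsto(\bar p_o,-\bar M)$. Every Hermitian form with this property is a real multiple of $\re(p_o\bar M)$. It remains to find the coefficient.

The projection $\Pi$ and the vectors $\sqrt\nu\,\partial_\nu\phi_\nu$ and $i\phi_\nu/\sqrt\nu$ are smooth in $(c,\nu)$, including at $\nu=0$. So are $\pi_1/\sqrt\nu$, $Q/\sqrt\nu$ and $q$. At $c=\nu=0$, $\Pi$ is the orthogonal projection onto $\mathbb Cb$. There $b$ has only a $p$ component, equal to $\pm1$ on the core, and $\|b\|^2=8/3$. Hence $\pi_1/\sqrt\nu=\frac34\re(b,\cdot)$, and the limiting form is
\[
q_0(p,m)=\frac34\sum_{n=1,2}\im\big(p_n^2+m_n^2+4igp_n\bar m_n\big).
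\]
For $Y=0$ its average is $6g\re(p_e\bar m_e+p_o\bar m_o)$.

Now take $p_o=M=1$. On the core, $X=c^{-1}e_4+O(1)$ and $Y=O(c)$, where $e_4$ is the unit vector along $m_o$. The term of order $c^{-2}$ in $\langle q\rangle$ vanishes exactly, because $\Theta(e^{i\vartheta}e_4)=-e^{-i\vartheta}e_4$ and $q$ is odd. In the cross terms we may replace $q$ by $q_0$, with an error $O(1)$. This gives $\langle q\rangle=6g/c+O(1)$.
\end{proof}

A plane wave of unit amplitude carries the flux $2\sin K$. We therefore define a reduced evolution, in terms of the incident power $s$ received so far, by
\begin{equation}\label{flow}
\frac{dW}{ds}=\frac{W\langle q\rangle_\sigma}{2\sin K}
=\frac\sigma c\,W(w_\sigma-W)\left[\frac{6g}{5(W^2-2W+5)}+O(c)\right],
\end{equation}
with $W(0)=w_0$. Here $\langle q\rangle_\sigma$ is evaluated on the plane wave at $w=W$.

Let $0<w_0\le5$, and note that $w_+<5<w_-$. For left incidence $W$ tends monotonically to $w_+$, and for right incidence it tends monotonically to $0$. These are the two points in Eq.~\eqref{exact}. Changing variables by Eq.~\eqref{flow}, we find
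\begin{align*}
\int_0^\infty|W-w_+|\,ds&\le Cc\,\Big|\ln\frac{w_+}{w_0}\Big| &&(\sigma=+),\\
\int_0^\infty W\,ds&\le Cc\ln\frac{w_-}{w_--5}&&(\sigma=-).
\end{align*}
The functions $T_\sigma,R_\sigma$ are Lipschitz uniformly in $c$, and $w_--5\ge gc$. With $\nu_0=c^2w_0/4$, it follows that
\begin{equation}\label{leak}
\int_0^\infty(|T_+-1|+R_+)\,ds\le\Lambda,\qquad
\int_0^\infty(T_-+|R_--1|)\,ds\le\Lambda,
\end{equation}
where each integral is taken along the corresponding orbit, and
\[
\Lambda=Cc\ln(1/\nu_0),\qquad C=C(\gamma).
\]

\section{Dynamics of the wave-packet scattering}

For a packet $\xi=(p,m)\in\ell^2$, define
\[
\delta_+(\xi)^2=\sum_n\big(|p_{n+1}-e^{iK}p_n|^2+|m_n|^2\big)+\sum_{n\ge1}|p_n|^2 .
\]
This is small when $\xi$ is a narrow-band $p$ wave that lies to the left of the core. Define $\delta_-(\xi)$ by applying $\delta_+$ to the mirror image $\xi_{3-n}$. No envelope shape is prescribed, and arbitrary small $\ell^2$ perturbations are allowed.

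\begin{theorem}
Assume \eqref{par} and \eqref{carrier}. There is $c_0(\gamma)>0$ with the following property. Let $0<c\le c_0$, $0<w_0\le5$, $P_*<\infty$ and $\eta>0$. Then there is $\delta_0>0$ such that, whenever
\[
\sigma=\pm,\qquad \delta_\sigma(\xi)\le\delta_0,\qquad P\equiv\|\xi\|^2\le P_*,
\]
the solution of Eq.~\eqref{eq} with $\psi(0)=\phi_{\nu_0}+\xi$ has the form
\begin{equation}\label{dec}
\psi(z)=e^{-i\theta(z)}\big[\phi_{\nu(z)}+\rho(z)\big],\qquad z\ge0,
\end{equation}
and the following statements hold.

\emph{(a)} The radiation $\rho$ is bounded in $\ell^2$ and tends to zero at every site. The amplitude $\nu(z)$ converges, and $|4\nu(\infty)/c^2-W(P)|\le\eta$.

\emph{(b)} The squared norms of $\rho$ in the far and near leads have limits $P_T$ and $P_R$. The $m$ branch contributes at most $\eta$ to them, and
\[
\Big|P_T-\int_0^PT_\sigma(W(s))\,ds\Big|+\Big|P_R-\int_0^PR_\sigma(W(s))\,ds\Big|\le\eta .
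\]

\emph{(c)} With $\Lambda$ as in Eq.~\eqref{leak}, which does not depend on $P$,
\begin{align*}
|P_T-P|+P_R&\le\Lambda+\eta&&\text{for incidence from the left},\\
P_T+|P_R-P|&\le\Lambda+\eta&&\text{for incidence from the right}.
\end{align*}
\end{theorem}

By (b) and Eq.~\eqref{power}, the ratios $t_\sigma=P_T/P$ are the physical transmission coefficients, up to an error that vanishes with $\eta$. Fix the ladder and the initial mode, and let $0<\epsilon<1/2$. Part (c), with $\eta\le\Lambda$, shows that all sufficiently narrow-band packets with $2\Lambda/\epsilon\le P\le P_*$ satisfy
\begin{equation}\label{ideal}
|t_+-1|\le\epsilon,\qquad t_-\le\epsilon,\qquad f=\frac{t_+-t_-}{t_++t_-}\ge1-2\epsilon .
\end{equation}
Here $f$ is the rectification factor, defined as in Ref.~\cite{DLMK}.

Consider, for example, the Gaussian $p_n=a_0e^{-(n-n_0)^2/d^2+iKn}$, $m_n=0$. At fixed $P$, we have $\delta_+\to0$ as $d\to\infty$ and $n_0/d\to-\infty$. Hence Eq.~\eqref{ideal} holds for all sufficiently small amplitudes $a_0$, with the width chosen to give the power $P$. Since $P_*$ is arbitrary, it also holds for a single wide envelope over any prescribed ratio of intensities.

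\begin{proof}
Part (c) follows from (b) and Eq.~\eqref{leak}. We prove (a) and (b) for $\sigma=+$; the argument for $\sigma=-$ interchanges the leads. Constants may now depend on $c$, $w_0$ and $P_*$, and $o(1)$ refers to $\delta=\delta_+(\xi)\to0$, uniformly in $\xi$. Choose a compact interval $I\subset(0,3c^2/2]$ whose interior contains $c^2W(s)/4$ for $0\le s\le P_*+1$.

Let $\ell^2_\pm$ be the spaces with norms $\|\rho\|_\pm=\|e^{\pm|n|/2}\rho\|$. For functions of $z$ with values in $\ell^2_-$, we denote the $L^2$ and $L^\infty$ norms by $\|\cdot\|_2$ and $\|\cdot\|_\infty$.

\medskip\noindent\emph{Step 1: the free leads.}
Define $H_0$ by cutting the bonds between the core and the leads, and setting $H_0=-i$ on the core. Up to the phase $e^{\mp i\mu z}$, the propagator of a lead has the matrix elements
\[
\frac2\pi\int_0^\pi e^{2iz\cos k}\sin jk\,\sin lk\,dk,\qquad j,l\ge1 .
\]
One integration by parts leaves no boundary terms. Van der Corput's lemma then bounds these elements by $(1+z)^{-3/2}$ times a polynomial in $j,l$. Hence
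\begin{equation}\label{decay}
\|e^{-iH_0z}\|_{\ell^2_+\to\ell^2_-}\le C(1+z)^{-3/2},\qquad
\|e^{-iH_0z}\xi\|_2\le C\|\xi\| .
\end{equation}
The second estimate follows from the first by the usual $TT^*$ argument.

Let $\varsigma$ be the standing $p$ wave $e^{iK(n-1)}-e^{-iK(n-1)}$ on $n\le0$, extended by zero. We claim that there is a scalar envelope $a(z)$ such that
\begin{equation}\label{inc}
e^{-iH_0z}\xi=a(z)e^{-iEz}\varsigma+o(1)
\end{equation}
in both $\|\cdot\|_2$ and $\|\cdot\|_\infty$, and
\begin{equation}\label{a}
\|a\|_{L^\infty}+\|a'\|_{L^2}=o(1),\qquad 2\sin K\int_0^\infty|a|^2dz=P+o(1).
\end{equation}

To see this, discard the $m$ component of $\xi$, and restrict the Fourier transform of its $p$ component to $|k-K|\le\sqrt\delta$. This changes $\xi$ by $O(\sqrt\delta)$ in $\ell^2$. Let $\Phi_n(z)$ be the evolution of the result on the uniform infinite $p$ chain, and put $a=e^{iEz}\Phi_1$. Cauchy--Schwarz gives $\sup|\Phi_n|=O(\delta^{1/4})$. Plancherel's theorem in $z$, with frequency variable $\mu-2\cos k$, gives
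\[
\|a\|_{L^2}\le C,\qquad \|a'\|_{L^2}\le C\sqrt\delta,\qquad
\|\Phi_n-e^{iK(n-1)}\Phi_1\|_{L^2}\le C|n-1|\sqrt\delta .
\]
On $n\le0$, the function $\Phi_n-\Phi_{2-n}$ evolves under $H_0$, and its initial value is $\xi+o(1)$ in $\ell^2$. Together with Eq.~\eqref{decay}, this proves Eq.~\eqref{inc}.

All group velocities in $\Phi$ are positive. So $\sum_{n\le0}|\Phi_n|^2$ goes from $P+o(1)$ to zero as $z\to\infty$. Its derivative is $-2\im(\bar\Phi_0\Phi_1)$, which equals $-2\sin K|a|^2+o(1)$ in $L^1$. This proves Eq.~\eqref{a}.

\medskip\noindent\emph{Step 2: modulation.}
While $\psi$ is close in $\ell^2_-$ to the family of modes, the implicit function theorem gives the decomposition \eqref{dec} with $\Pi\rho=0$. This applies initially, because $\sup_n|\xi_n|^2\le2\|\xi\|\delta+\delta^2$. It gives $\nu(0)=\nu_0+o(1)$, and $\rho(0)=e^{i\theta(0)}\xi+o(1)$ in $\ell^2$. Equation~\eqref{eq} becomes
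\begin{equation}\label{rho}
\begin{aligned}
\rho'&=L\rho+i(\theta'-\omega)\rho+e,\\
e&=i(\theta'-\omega)\phi_\nu-\nu'\partial_\nu\phi_\nu-iQ(\rho)-iF(\rho).
\end{aligned}
\end{equation}
Differentiate the conditions $\pi_j(\rho)=0$ and use $\Pi L\rho=0$. This gives a linear system for $(\nu',\theta'-\omega)$ whose matrix is $\operatorname{diag}(-1,1)+O(\|\rho\|_-)$. Therefore
\begin{equation}\label{mod}
|\nu'|+|\theta'-\omega|+\|e\|_+\le C\|\rho\|_-^2,\qquad
\nu'=\nu q(\rho)+O(\|\rho\|_-^3).
\end{equation}

We work on an interval $[0,z_1]$ on which $\nu\in I$ and $\|\rho\|_-\le\epsilon_0$. The small constant $\epsilon_0$ is fixed below, and all estimates will be independent of $z_1$.

Put $B_\nu=L-\Pi+i(H_0-\omega)$. This operator has finite rank and maps $\ell^2_-$ to $\ell^2_+$. Since $\Pi\rho=0$, Eq.~\eqref{rho} reads $\rho'=-i(H_0-\theta')\rho+B_\nu\rho+e$. Define
\begin{align*}
A(z)&=a(z)e^{i\theta(z)-iEz},\\
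(\mathcal G\rho)(z)&=\int_0^ze^{i\theta(z)-i\theta(z')}e^{-iH_0(z-z')}B_{\nu(z')}\rho(z')\,dz' .
\end{align*}
Duhamel's formula and Eqs.~\eqref{decay}, \eqref{inc} and \eqref{mod} give
\begin{equation}\label{volt}
\|(1-\mathcal G)\rho-A\varsigma\|_j\le o(1)+C\|\rho\|_\infty\|\rho\|_j,\qquad j=2,\infty .
\end{equation}

\medskip\noindent\emph{Step 3: inversion of $1-\mathcal G$.}
For constant $\nu$ and $\theta'=\omega$, the operator $\mathcal G$ is convolution with the integrable kernel $\mathcal G_\nu(t)=e^{-i(H_0-\omega)t}B_\nu$. We use the half-line Paley--Wiener theorem \cite[Ch.~2, Theorem~4.1]{GLS}. For a matrix kernel $k\in L^1(0,\infty)$, it states that $1-k*$ has an inverse $1+r*$ with $r\in L^1(0,\infty)$ if and only if
\[
\det\Big(1-\int_0^\infty e^{i\Omega t}k(t)\,dt\Big)\ne0\qquad\text{for all }\im\Omega\ge0 .
\]
Factor $B_\nu=UV$ through a finite-dimensional real space, and take $k(t)=Ve^{-i(H_0-\omega)t}U$.

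Suppose that the determinant vanishes at some $\Omega$. Then the complexification of $\ell^2_-$ contains $\Xi\ne0$ with
\[
\Xi=\int_0^\infty e^{i\Omega t}\mathcal G_\nu(t)\,\Xi\,dt .
\]
It satisfies $(L-\Pi+i\Omega)\Xi=0$. On the range of $\Pi$, the operator $L$ is nilpotent, and $i\Omega\ne1$. Hence $\Pi\Xi=0$. In the leads, the integral formula now says that $\Xi$ is the outgoing or decaying continuation of its core values. These values are thus a nonzero vector in the kernel of $\mathcal N(\Omega)$. Lemma~\ref{spec} gives $\Omega=0$, so $\Xi$ is an eigenvector and $\Xi=\Pi\Xi=0$. This is a contradiction.

It follows that $1-\mathcal G_\nu*$ has an inverse $1+\mathcal R_\nu*$, where
\[
\mathcal R_\nu*=\big(e^{-i(H_0-\omega)t}U*\big)(1+r*)V .
\]
The kernel $\mathcal G_\nu$ depends continuously on $\nu$ in $L^1$, and hence so does $\mathcal R_\nu$. The identity $\mathcal R_\nu=\mathcal G_\nu+\mathcal G_\nu*\mathcal R_\nu$ shows that $\mathcal R_\nu(t)$ is also jointly continuous. By compactness of $I$, we can truncate it to a fixed interval $[0,t_0]$ so that the truncated kernel $\mathcal S_\nu$ satisfies
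\[
\|\mathcal S_\nu-\mathcal G_\nu-\mathcal S_\nu*\mathcal G_\nu\|_{L^1}\le\tfrac14\qquad(\nu\in I).
\]

Now let $\nu$ vary, and let $\mathcal S$ have the kernel $\mathcal S_{\nu(z)}(z-z')$. The kernels of $\mathcal S$ and of $(1+\mathcal S)(1-\mathcal G)-1$ are bounded by $C(1+z-z')^{-3/2}$. For bounded $z-z'$, Eq.~\eqref{mod} shows that they approach the frozen kernels uniformly as $\epsilon_0\to0$, whether we freeze at $\nu(z)$ or at $\nu(z')$. For small $\epsilon_0$, Schur's test therefore bounds the first operator by a constant and the second by $1/2$, in both norms. Thus every function $\tilde\rho$ on $[0,z_1]$ satisfies
\begin{equation}\label{inv}
\|\tilde\rho\|_j\le C_0\|(1-\mathcal G)\tilde\rho\|_j,\qquad j=2,\infty,
\end{equation}
with $C_0$ independent of small $\epsilon_0$. Fix $\epsilon_0$ so small that the last term in Eq.~\eqref{volt} can be absorbed. By Eqs.~\eqref{a} and \eqref{mod},
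\begin{equation}\label{bounds}
\|\rho\|_\infty=o(1),\qquad\|\rho\|_2\le C,\qquad\sup(|\nu'|+|\theta'-\omega|)=o(1).
\end{equation}

\medskip\noindent\emph{Step 4: the field near the core.}
Let $(X_\nu,Y_\nu)$ be the plane wave of Section~3.2 with unit incident amplitude, and put
\[
\rho_{\rm ap}(z)=A(z)X_{\nu(z)}+\overline{A(z)}\,\bar Y_{\nu(z)} .
\]
For constant $a$ and $\nu$, and $\theta'=\omega$, this function obeys
\[
\rho_{\rm ap}(z)-\int_0^\infty\mathcal G_\nu(t)\rho_{\rm ap}(z-t)\,dt=A(z)\varsigma .
\]
Indeed, it solves $\rho'=L\rho$, and $\Pi\rho_{\rm ap}=0$ because $E\ne\omega$. On the core, the displayed identity is Duhamel's formula for a bounded solution. In the leads, it says that $(X_\nu-\varsigma,Y_\nu)$ is the outgoing or decaying continuation of its core values.

Return to the actual $a,\nu,\theta$, and subtract this identity, frozen at $z$, from $(1-\mathcal G)\rho_{\rm ap}$. At lag $t$, the difference of the integrands has $L^2$ norm in $z$ at most $C(1+t)^{-3/2}$. For each fixed $t$ that norm is $o(1)$. This follows from Eq.~\eqref{bounds} and from
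\[
\|a(\cdot-t)-a\|_{L^2(t,\infty)}\le t\|a'\|_{L^2},\qquad
\|a\|_{L^2(0,t)}\le\sqrt t\,\|a\|_{L^\infty}.
\]
Dominated convergence gives $\|(1-\mathcal G)\rho_{\rm ap}-A\varsigma\|_2=o(1)$. By Eqs.~\eqref{volt} and \eqref{inv},
\begin{equation}\label{close}
\|\rho-\rho_{\rm ap}\|_2=o(1).
\end{equation}

\medskip\noindent\emph{Step 5: averaging.}
Let $h_\nu$ be a bounded real quadratic form on $\ell^2_-$ that is smooth in $\nu$. Then, uniformly for $z\le z_1$,
\begin{equation}\label{avg}
\int_0^zh_\nu(\rho)\,dz'=\int_0^z|a|^2\langle h_\nu\rangle\,dz'+o(1),
\end{equation}
where the average is taken on $(X_\nu,Y_\nu)$. Indeed, Eq.~\eqref{close} lets us replace $\rho$ by $\rho_{\rm ap}$, and
\[
h_\nu(\rho_{\rm ap})=|a|^2\langle h_\nu\rangle+\re(A^2\tilde h_\nu)
\]
for a smooth scalar function $\tilde h_\nu$. Since $\omega-E\approx5/2$,
\[
A^2\tilde h_\nu=\left[\frac{A^2\tilde h_\nu}{2i(\omega-E)}\right]'
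+O\big(|a||a'|+|a|^2|\nu'|+|a|^2|\theta'-\omega|\big).
\]
The integral of this expression is $o(1)$ by Eqs.~\eqref{a} and \eqref{bounds}.

Apply Eq.~\eqref{avg} to $h_\nu=\nu q$. The cubic error in Eq.~\eqref{mod} integrates to at most $C\|\rho\|_\infty\|\rho\|_2^2=o(1)$. Thus $4\nu/c^2$ satisfies the integral form of Eq.~\eqref{flow} up to $o(1)$, in the variable
\[
s(z)=2\sin K\int_0^z|a|^2dz'\le P+o(1).
\]
Gronwall's inequality gives
\begin{equation}\label{track}
4\nu(z)/c^2=W(s(z))+o(1).
\end{equation}
For small $\delta$, therefore, $\nu$ stays in a fixed compact subset of the interior of $I$, and $\|\rho\|_-\le\epsilon_0/2$. By continuity we may take $z_1=\infty$.

\medskip\noindent\emph{Step 6: the outgoing waves.}
By Eqs.~\eqref{mod} and \eqref{bounds}, $\nu'$ is integrable, so $\nu$ converges. Its limit is given by Eq.~\eqref{track}, with $s(\infty)=P+o(1)$. Each entry of $\rho$ is square integrable in $z$ and has a bounded derivative, so it tends to zero.

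The source $B_\nu\rho+e$ is square integrable with values in $\ell^2_+$. By the dual of the second estimate in Eq.~\eqref{decay}, the restriction of $e^{iH_0z}e^{-i\theta}\rho$ to the leads converges in $\ell^2$. Hence $\rho$ is bounded in $\ell^2$, and the norm of each branch in each lead has a limit. This proves (a).

Finally, write $\rho=(p,m)$. Equations~\eqref{rho} and \eqref{mod} give
\[
\frac d{dz}\sum_{n\ge3}|p_n|^2=2\im(\bar p_2p_3)+O(\|\rho\|_-^3),
\]
with analogous identities for the left lead and for $m$. The decaying components of a plane wave carry no current. So the averaged $p$ current into the right lead is $2\sin K\,T_+$, that into the left lead is $2\sin K\,(R_+-1)$, and both averaged $m$ currents vanish. Initially, the squared $p$ norm in the left lead is $P+o(1)$, and the other three norms are $o(1)$. Equations~\eqref{avg} and \eqref{track} now give
\[
P_T=\int_0^PT_+(W)\,ds+o(1),\qquad
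P_R=P+\int_0^P[R_+(W)-1]\,ds+o(1),
\]
and the $m$ contributions are $o(1)$. This proves (b).
\end{proof}

\section{Conclusions}

We have proved that the ladder \eqref{ladder}, with parameters \eqref{par} and weak skew $\varepsilon$, tunes itself into an ideal diode. A single fixed ladder gives forward transmission arbitrarily close to $1$ and backward transmission arbitrarily close to $0$, for narrow-band packets of arbitrarily low intensity. The outcome is governed by the scalar equation \eqref{flow}, whatever the shape of the packet. The leakage is $O(\varepsilon\ln(1/\nu_0))$, independently of the incident power. The core remains stable and ends in a trapped mode. Since $w_+<5<w_-$, the reduced flow preserves the operating range $0<w\le5$ in both directions, so the mode needs no resetting when the direction changes.

The result has limitations. The initial mode must be nonzero, although it is the same for both directions and may be arbitrarily weak. The admissible bandwidth $\delta_0$ depends on this mode and on $P_*$, and we have not estimated it. Low intensity is paid for with long packets. The parameters differ from those simulated in Ref.~\cite{DLMK}. The ladder contains gain, so the bounds for passive devices \cite{SA} are not contradicted. As with other Kerr diodes \cite{SYF}, the signals must arrive from one side at a time.

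Natural next problems are to treat infinitely long waves of fixed amplitude, to determine when a packet creates the initial mode by itself, and to find the full parameter region in which the self-tuning occurs.

\end{document}
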